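\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA*}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\hc}{C_{\mathcal H}^{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[A short proof of propagation of smallness]{A short proof of quantitative propagation of smallness for solutions of elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\dv(A\nabla u)=0$ in a domain in $\R^n$, where $A$ is symmetric, uniformly elliptic and Lipschitz. Logunov and Malinnikova proved that if $|u|\le 1$ in the domain and $|u|\le\eps$ on a set of positive Hausdorff content of order $n-1+\delta$, then
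$$|u|\le C\eps^\gamma\quad\text{on compact subsets.}$$
We give a short proof of this theorem, including the Remez type dependence of $\gamma$ on the content. Apart from textbook facts, the only input is the monotonicity of the frequency function. We use neither estimates for the Cauchy problem nor bounds for the measure of nodal sets.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Logunov and Malinnikova \cite{LM}.

The starting point is Hadamard's theorem: {\it for a holomorphic function $f$, the logarithm of $\max_{|z|\le r}|f|$ is convex in $\log r$.} For solutions of elliptic equations with Lipschitz coefficients this convexity survives on small balls, up to an additive constant and an arbitrarily small relative change of the radii. Its best known consequence is the three spheres inequality, which bounds a solution on a ball by its suprema over a smaller and a larger ball. We show that the same convexity, together with a compactness argument, allows one to replace the smaller ball by a wild set.

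\subsection{Three spheres theorem for wild sets.}
Let $u$ solve $\dv(A\nabla u)=0$ in a bounded domain $\Omega\subset\R^n$, $n\ge2$, and let $E$ and $\K$ be subsets of $\Omega$ that stay away from the boundary. The inequality in question is
\begin{equation}\label{eq:main}
\sup_\K|u|\le C\big(\sup_E|u|\big)^\gamma\big(\sup_\Omega|u|\big)^{1-\gamma}.
\end{equation}
It holds whenever $E$ has positive Hausdorff content of order $n-1+\delta$ for some $\delta>0$. The constants depend on $E$ only through this content and the distance to $\partial\Omega$; see Theorem \ref{th:m}. The example $u=x_1$ shows that $\delta=0$ is impossible.

\subsection{Preceding results.}
For analytic coefficients and sets of positive measure, \eqref{eq:main} is due to Nadirashvili \cite{N1}; smaller sets were treated by Malinnikova \cite{M}. Without analyticity, weaker bounds were found in \cite{N2,V}, and \eqref{eq:main} was established in \cite{LM}.

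The proof in \cite{LM} rests on Logunov's bound $b^{n-1-c}$ for the number of subcubes with large doubling index when a cube is cut into $b^n$ parts \cite{L1,L2}. That bound combines the simplex lemma with the hyperplane lemma, and the latter requires a stability estimate for the Cauchy problem. The bound yields a recursive inequality, which is solved by a double induction. The base of the induction uses the Hardt--Simon upper bound \cite{HS} and a lower bound for the measure of the nodal set. The method is explained in the lecture notes \cite{LM2}. It has been adapted to gradients of harmonic functions by Foster and Gallegos \cite{FG}, and to singular potentials by Malinnikova and Zhu \cite{MZ}. None of these results is used below.

\subsection{Remez type inequality.}
Our proof also gives the dependence on the size of $E$. Let $Q$ be a unit cube, let $u$ be a non-zero solution in $2Q$, and put $N=\log(\sup_{2Q}|u|/\sup_Q|u|)$. Then for $E\subset Q$ of positive measure
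\begin{equation}\label{eq:remez}
\sup_Q|u|\le \Big(\frac{C|Q|}{|E|}\Big)^{C(N+1)}\sup_E|u|.
\end{equation}
For $N\ge1$ this is the Remez type inequality of \cite{LM}.

\subsection{The argument and its sources.}
Suppose that the frequency of $u$ is large and almost the same at all points of a set $S$, over a long range of scales. Then each point of $S$ almost touches a ball that misses $S$, namely a ball centered at a point where $|u|$ attains its maximum nearby. Hence $S$ lies in a thin shell and meets only $Cb^{n-1}$ subcubes. This is weaker than the bound $b^{n-1-c}$, but it suffices because $\delta>0$. It lets us pass from $E$ to a part of $E$ on which either the frequency is smaller or the density is doubled. For bounded frequency, compactness gives a similar alternative. One explicit quantity decreases at each step and controls the total loss.

The division according to whether the frequency drops comes from \cite{L1,LM}. The comparison of two annuli in Lemma \ref{l:large} is the mechanism of Logunov's simplex lemma \cite[Section 2]{L1}, used here with two points in place of a simplex. The principle that strongly porous sets have dimension at most about $n-1$ is due to Mattila \cite{Ma} and Salli \cite{Sa}, and Lemma \ref{l:kneser} goes back to Kneser \cite{Kn}. Harmonic approximation by compactness (see, for instance, \cite{CNV}) and density increments are standard devices. What we believe to be new is the porosity argument for the frequency and the resulting short route to \eqref{eq:main}.

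We do not treat the separate theorem of \cite{LM} on gradients. One of our constants comes from compactness and is not explicit.

\section{Preliminaries}

\subsection{Hausdorff content}
All balls $B(x,r)$ are closed unless stated otherwise. Fix $\delta>0$ and put $d=n-1+\delta$. The Hausdorff content of order $d$ is
$$\hc(E)=\inf\Big\{\sum_j r_j^d:\ E\subset\bigcup_jB(x_j,r_j)\Big\}.$$
It is monotone and countably subadditive, it satisfies $\hc(E)\le(\diam E)^d$, and it vanishes on smooth hypersurfaces. For $d>n$ it vanishes identically, so we assume $\delta\le1$. Balls then have positive content.

\subsection{Three spheres theorem for wild sets.}
The matrix $A=[a_{ij}]$ is always symmetric and satisfies
\begin{equation}\label{eq:Lambda}
\Lambda_1^{-1}|\zeta|^2\le\langle A(x)\zeta,\zeta\rangle\le\Lambda_1|\zeta|^2,\qquad |a_{ij}(x)-a_{ij}(y)|\le\Lambda_2|x-y|.
\end{equation}
A \emph{solution} is a weak solution of $\dv(A\nabla u)=0$. A solution in a closed ball is a solution in a neighborhood of that ball.

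\begin{theorem}\label{th:m}
Let $\Omega\subset\R^n$ be a bounded domain and let $m,\delta,\rho>0$. Suppose that $E,\K\subset\Omega$ satisfy
$$C_{\mathcal H}^{n-1+\delta}(E)>m,\qquad\dist(E,\partial\Omega)>\rho,\qquad\dist(\K,\partial\Omega)>\rho.$$
Then every solution $u$ in $\Omega$ satisfies
$$\sup_\K|u|\le C\big(\sup_E|u|\big)^\gamma\big(\sup_\Omega|u|\big)^{1-\gamma},\qquad \gamma=\frac{c}{\log(e+1/m)},$$
where $C>0$ and $c\in(0,1)$ depend only on $\delta,\rho,\Lambda_1,\Lambda_2$ and $\Omega$.
\end{theorem}

\begin{remark}
With $N=\log(\sup_\Omega|u|/\sup_\K|u|)$ the conclusion reads
$$\sup_\Omega|u|\le(e+1/m)^{(N+\log C)/c}\sup_E|u|.$$
The choice $\delta=1$, $\K=Q$, with $\Omega$ the interior of $2Q$, gives \eqref{eq:remez}.
\end{remark}

\subsection{Frequency}
We use the following theorem of Garofalo and Lin \cite{GL}. A proof in this formulation is in \cite[Section 2.1]{LM2}.

\begin{theoremA*}
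Let $v\not\equiv0$ be a solution in $B(0,R)$, where $R\le1$ and $A(0)=I$. For $0<t<R$ put
$$H(t)=t^{1-n}\int_{|z|=t}\frac{\langle Az,z\rangle}{|z|^2}\,v^2,\qquad
\beta(t)=\frac{t^{2-n}}{H(t)}\int_{|z|<t}\langle A\nabla v,\nabla v\rangle .$$
Then $H$ is positive and locally Lipschitz, and there is $\kappa=\kappa(n,\Lambda_1,\Lambda_2)$ such that $e^{\kappa t}\beta(t)$ is nondecreasing and
$$\Big|\frac{H'(t)}{2H(t)}-\frac{\beta(t)}t\Big|\le\kappa\quad\text{for almost every }t.$$
\end{theoremA*}

To apply it at an arbitrary point $x$, we change variables:
\begin{equation}\label{eq:change}
v(z)=u(x+Tz),\qquad T=A(x)^{1/2}.
\end{equation}
The function $v$ solves the equation with matrix $T^{-1}A(x+Tz)T^{-1}$. This matrix equals $I$ at $z=0$ and satisfies \eqref{eq:Lambda} with constants that depend only on $n,\Lambda_1,\Lambda_2$. In particular, a non-zero solution in a domain does not vanish identically on any ball. We write
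$$M(x,t)=\max_{B(x,t)}|u|.$$
The next lemma is the usual translation of Theorem A to the supremum norm; compare \cite[Section 1]{L1}.

\begin{lemma}\label{l:freq}
For $\eps\in(0,1/2)$ there are $C_\eps\ge1$ and $R_0>0$, depending on $\eps,n,\Lambda_1,\Lambda_2$, with the following property. Let $R\le R_0$, $A(0)=I$, and let $u\not\equiv0$ be a solution in $B(0,5R)$. Then for each $x\in B(0,R)$ there is a nondecreasing function $\N(x,\cdot):(0,2R]\to[0,\infty)$ such that for $0<s\le t\le R$
\begin{equation}\label{eq:freq}
\N(x,s)\Big(\log\frac ts-\eps\Big)-C_\eps\le\log\frac{M(x,t)}{M(x,s)}\le \N(x,2t)\Big(\log\frac ts+\eps\Big)+C_\eps.
\end{equation}
\end{lemma}

\begin{proof}
Make the change of variables \eqref{eq:change}. If $R_0$ is small, then $\|T^{\pm1}\|\le e^{\eps/8}$, the function $v$ is a solution in $B(0,3R)$, and Theorem A applies to $v$ with $4\kappa R\le\eps$. Put $h=\frac12\log H$ and $\N(x,t)=e^{\kappa t}\beta(t)$. We have
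$$\N(x,\tau)\Big(\frac1\tau-\kappa\Big)\le\frac{\beta(\tau)}\tau\le\frac{\N(x,\tau)}\tau .$$
Assume also that $2\kappa R\le 1$, as we may. Integrating from $s$ to $t$, where $0<s\le t\le2R$, we get
\begin{equation}\label{eq:h}
\N(x,s)\Big(\log\frac ts-\frac\eps2\Big)-1\le h(t)-h(s)\le \N(x,t)\log\frac ts+1.
\end{equation}
Since $h'\ge-\kappa$, we also have $h(s)\le h(t)+1$, and so $\int_{|z|<t}v^2\le Ct^nH(t)$. The local boundedness estimate \cite[Theorem 8.17]{GT} now gives $v^2\le C(\eps)H(t)$ for $|z|\le e^{-\eps/8}t$. Conversely, $H(t)\le C\max_{|z|\le t}v^2$. Returning to $u$, we obtain
$$h(e^{-\eps/4}t)-C'(\eps)\le\log M(x,t)\le h(e^{\eps/4}t)+C'(\eps),\qquad 0<t\le R.$$
The upper bound in \eqref{eq:freq} follows from \eqref{eq:h} for the radii $e^{-\eps/4}s$ and $e^{\eps/4}t$. The lower bound is trivial if $\log(t/s)\le\eps$. Otherwise it follows from \eqref{eq:h} for the radii $e^{\eps/4}s$ and $e^{-\eps/4}t$.
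\end{proof}

We call $\N(x,t)$ the \emph{frequency}. Only its monotonicity in $t$ and \eqref{eq:freq} will be used.

\section{Auxiliary lemmas}

\subsection{Volume of neighborhoods}
For a finite set $Y\subset\R^n$ put $Y_t=\bigcup_{y\in Y}B(y,t)$.

\begin{lemma}\label{l:kneser}
The function $t\mapsto t^{-n}|Y_t|$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $V_y$ be the set of points for which $y$ is a nearest point of $Y$. These sets cover $\R^n$ and overlap in measure zero, and $Y_t\cap V_y=B(y,t)\cap V_y$. Hence
$$t^{-n}|Y_t|=\sum_{y\in Y}\big|B(0,1)\cap t^{-1}(V_y-y)\big|.$$
Each $V_y-y$ is convex and contains $0$, so $t^{-1}(V_y-y)$ shrinks as $t$ grows.
\end{proof}

\subsection{Large frequency}
By an \emph{$s$-grid} we mean a lattice of equal closed cubes of diameter $s$ that tile $\R^n$.

\begin{lemma}\label{l:large}
For every $b\ge8$ there is $\eps=\eps(b)\in(0,1/2)$ such that the following holds in the setting of Lemma \ref{l:freq}. Let $N>2C_\eps/\eps$ and $0<r\le R/b$. Suppose that $S\subset B(0,R)$ has diameter at most $r$ and
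$$(1-\eps)N\le \N(x,r)\le \N(x,br)\le N\qquad\text{for all }x\in S.$$
Then $S$ meets at most $C_nb^{n-1}$ cubes of an $(r/b)$-grid, where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Put
$$p=\log\Big(\frac b2-1\Big),\qquad q=\log\frac{b/2}{1+4/b}.$$
Since $(b/2-1)(1+4/b)>b/2$, we have $p>q$; also $p>1$. Choose $\eps$ so small that $(1-\eps)(p-\eps)\ge q+2\eps$.

For $x\in S$ let $y(x)$ be a point at which $|u|$ attains its maximum over $B(x,(1+4/b)r)$. We claim that
\begin{equation}\label{eq:pore}
|y(x)-x'|>r\qquad\text{for all }x,x'\in S.
\end{equation}
If not, then $M(x',r)\ge M(x,(1+4/b)r)$. Moreover, $B(x',(b/2-1)r)$ is contained in $B(x,br/2)$. Therefore
$$\log\frac{M(x',(b/2-1)r)}{M(x',r)}\le\log\frac{M(x,br/2)}{M(x,(1+4/b)r)}.$$
By \eqref{eq:freq}, the left side is at least $(1-\eps)N(p-\eps)-C_\eps$ and the right side is at most $N(q+\eps)+C_\eps$. This gives $\eps N\le2C_\eps$, a contradiction.

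Now pick a point $x\in S$ in each grid cube that meets $S$, and let $Y$ be the set of the corresponding points $y(x)$. By \eqref{eq:pore}, each chosen point satisfies $r<\dist(x,Y)\le(1+4/b)r$. So all these cubes lie in the shell $Y_{(1+5/b)r}\setminus Y_{(1-1/b)r}$. The set $Y_{(1-1/b)r}$ is contained in a ball of radius $4r$. By Lemma \ref{l:kneser}, the volume of the shell is at most
$$\Big(\Big(\frac{b+5}{b-1}\Big)^n-1\Big)|B(0,4r)|\le C(n)\frac{r^n}b.$$
Each cube has volume $n^{-n/2}(r/b)^n$, and the lemma follows.
\end{proof}

\subsection{Bounded frequency}

\begin{lemma}\label{l:bounded}
For every $\Gamma\ge1$ there is $\sigma=\sigma(\Gamma,n,\delta)\in(0,1)$ with the following property. Let $u$ be a solution in $B(x,2r)$, let $\|A-I\|\le\sigma$ in this ball, and suppose that $0<M(x,2r)\le\Gamma M(x,r)$. Then the set
$$\{y\in B(x,r):\ |u(y)|\le\sigma M(x,r)\}$$
is covered by finitely many balls whose diameters $t_j$ satisfy
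\begin{equation}\label{eq:cover}
t_j\ge\sigma r,\qquad\sum_jt_j^d\le\frac{r^d}4.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $x=0$, $r=1$ and $M(0,1)=1$. Suppose that for each $k\ge2$ there is a counterexample $u_k$ with $\sigma=1/k$. The functions $u_k$ are bounded by $\Gamma$ in $B(0,2)$, and their matrices tend to $I$ uniformly. By the interior H\"older estimate \cite[Theorem 8.24]{GT} and the Caccioppoli inequality, a subsequence converges in $\{|y|<2\}$, locally uniformly and weakly in $W^{1,2}_{\rm loc}$. The limit $v$ is harmonic and $\max_{B(0,1)}|v|=1$.

Since $v$ is real analytic, each of its zeros has finite order. Each zero therefore lies on one of the countably many smooth hypersurfaces $\{\partial^\alpha v=0,\ \nabla\partial^\alpha v\ne0\}$. So the compact set $\{v=0\}\cap B(0,1)$ has zero content, and it is covered by finitely many open balls with diameters $t_j>0$ such that $\sum t_j^d\le1/4$. On the rest of $B(0,1)$ the function $|v|$ has a positive lower bound. For large $k$ in the subsequence we thus have $|u_k|>1/k$ there, and all $t_j\ge1/k$. This contradicts the choice of $u_k$.
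\end{proof}

The lemma remains true if $\sigma$ is decreased.

\section{Proof of the main result}

\subsection{Reformulation of Theorem \ref{th:m}}
We prove a local inequality of Remez type.

\begin{prop}\label{pr:local}
There are $C,L>1$ and $\ell_0>0$, depending only on $n,\delta,\Lambda_1,\Lambda_2$, such that the following holds. Let $\ell\le\ell_0$, $A(0)=I$, and let $u\not\equiv0$ be a solution in $B(0,L\ell)$. If $E\subset B(0,\ell)$ and $\hc(E)\ge\eta\ell^d$ with $0<\eta\le1$, then
\begin{equation}\label{eq:local}
\log\frac{M(0,\ell)}{\sup_E|u|}\le C\Big(1+\log\frac1\eta\Big)\Big(1+\log\frac{M(0,L\ell)}{M(0,\ell)}\Big).
\end{equation}
\end{prop}

\subsection{Proposition \ref{pr:local} implies Theorem \ref{th:m}.}
This is the usual chain argument. Collecting the terms with $M(0,\ell)$ in \eqref{eq:local}, we get
\begin{equation}\label{eq:local2}
M(0,\ell)\le e\,\big(\sup_E|u|\big)^\alpha M(0,L\ell)^{1-\alpha},\qquad\frac1\alpha=1+C\Big(1+\log\frac1\eta\Big).
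\end{equation}
In the theorem we may assume $\sup_\Omega|u|=1$. Choose a compact connected set $\Omega'\subset\Omega$ containing all points of $\Omega$ at distance more than $\rho$ from $\partial\Omega$. The change of variables \eqref{eq:change} distorts distances by a factor of at most $\sqrt{\Lambda_1}$. Hence, for a sufficiently small fixed $r$, we can apply \eqref{eq:local2} in the new variables at every $x\in\Omega'$, with $\ell=\sqrt{\Lambda_1}\,r$. We obtain
\begin{equation}\label{eq:ball}
M(x,r)\le e\,\big(\sup_F|u|\big)^{c_1/\log(e+1/m')}\quad\text{if }F\subset B(x,r),\ \hc(F)\ge m'>0.
\end{equation}
Here $r$ and $c_1\in(0,1)$ depend only on $\delta,\rho,\Lambda_1,\Lambda_2,\Omega$.

Cover $\Omega'$ by balls $B_j=B(x_j,r/3)$, $1\le j\le J$, with $x_j\in\Omega'$. One of them, say $B_1$, satisfies $\hc(E\cap B_1)\ge m/J$, and \eqref{eq:ball} bounds $\max_{B_1}|u|$. If $B_i$ meets $B_j$, then $B_j\subset B(x_i,r)$. So \eqref{eq:ball} with $F=B_i$ gives $\max_{B_j}|u|\le e(\max_{B_i}|u|)^{\alpha_0}$, where $\alpha_0\in(0,1)$ does not depend on $m$. As $\Omega'$ is connected, every $B_j$ is reached from $B_1$ in fewer than $J$ such steps. Thus
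$$\sup_\K|u|\le e^J\big(\sup_E|u|\big)^{c_1\alpha_0^J/\log(e+J/m)}.$$
Since $\sup_E|u|\le1$, we may lower the exponent to $c/\log(e+1/m)$. \qed

\subsection{Proof of Proposition \ref{pr:local}}
The constants are chosen in the following order.
\begin{itemize}
\item Take $b\ge8$ with $C_nb^{-\delta}\le1/4$. Let $\eps=\eps(b)$ be given by Lemma \ref{l:large}, let $C_\eps,R_0$ be given by Lemma \ref{l:freq}, and put $N_*=2C_\eps/\eps\ge4$.
\item Let $\sigma$ be given by Lemma \ref{l:bounded} with $\Gamma=\exp(2N_*+C_\eps)$. Decrease it so that $\sigma\le1/b$ and any set of diameter at most $r$ meets at most $1/(2\sigma)$ cubes of an $(r/b)$-grid.
\item Put $R=4b\ell$ and $L=20b$. Take $\ell_0$ so small that $R\le R_0$ and $\|A-I\|\le\sigma$ in $B(0,5R)=B(0,L\ell)$.
\end{itemize}

Call a triple $(F,r,N)$ \emph{admissible} if $F\subset E$, $\hc(F)>0$, $\diam F\le r\le2\ell$, $N\ge1$, and
$$\N(x,br)\le N\qquad\text{for all }x\in F.$$
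Its \emph{density} is $\theta=\hc(F)/r^d\in(0,1]$. For an admissible triple, \eqref{eq:freq} gives
\begin{equation}\label{eq:growth}
M(x,2r)\le e^{C_1N}M(x,s)\qquad\text{for }x\in F,\ \sigma r\le s\le r,
\end{equation}
where $C_1=\log(2/\sigma)+1+C_\eps$.

\subsection*{One step.}
\emph{Let $(F,r,N)$ be admissible with density $\theta$, and let $x\in F$. Then either
\begin{equation}\label{eq:stop}
M(x,r)\le\sigma^{-1}\sup_E|u|,
\end{equation}
or there is an admissible triple $(F',r',N')$ with $F'\subset F$ and $\sigma r\le r'\le r$, whose density $\theta'$ satisfies one of the following:}
$$\text{(a)}\ \ N'=N,\ \ \theta'\ge2\theta;\qquad\qquad\text{(b)}\ \ N'=(1-\eps)N,\ \ \theta'\ge\sigma\theta.$$

We first note a sufficient condition for (a). Suppose that $G\subset F$, that $\hc(G)\ge\frac12\hc(F)$, and that $G$ is covered by finitely many sets $U_j$ whose diameters $t_j$ satisfy \eqref{eq:cover}. Then $\hc(G\cap U_j)\ge2\theta t_j^d$ for some $j$, since otherwise $\hc(G)<2\theta\sum t_j^d\le\frac12\hc(F)$. The triple $(G\cap U_j,t_j,N)$ is admissible by the monotonicity of the frequency, and it satisfies (a).

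Suppose that $N\le N_*$. Then $M(x,2r)\le\Gamma M(x,r)$ by \eqref{eq:freq}. If \eqref{eq:stop} fails, then $|u|\le\sigma M(x,r)$ on $F$, and $F\subset B(x,r)$. Lemma \ref{l:bounded} provides the required cover of $G=F$.

Suppose that $N>N_*$, and let
$$S=\{y\in F:\ \N(y,r)\ge(1-\eps)N\}.$$
By Lemma \ref{l:large}, $S$ is covered by at most $C_nb^{n-1}$ cubes of diameter $r/b$. This cover satisfies \eqref{eq:cover}, because
$$C_nb^{n-1}(r/b)^d=C_nb^{-\delta}r^d\le r^d/4.$$
If $\hc(S)\ge\frac12\hc(F)$, we take $G=S$ and obtain (a). Otherwise $\hc(F\setminus S)\ge\frac12\hc(F)$, and the part $F'$ of $F\setminus S$ in some cube of an $(r/b)$-grid has $\hc(F')\ge\sigma\hc(F)$. By the definition of $S$, the triple $(F',r/b,(1-\eps)N)$ is admissible, and it satisfies (b).

\subsection*{Iteration.}
Put $D=\eps^{-1}(1+\log_2(1/\sigma))$ and assign to an admissible triple the number
$$\Phi=N\Big(D+\log_2\frac1\theta\Big)>0.$$
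Each step decreases $\Phi$ by at least $N$. This is clear in case (a). In case (b),
$$\Phi'\le(1-\eps)N\Big(D+\log_2\frac1\theta+\log_2\frac1\sigma\Big)\le\Phi-\eps DN+N\log_2\frac1\sigma=\Phi-N.$$

We start from
$$F_0=E,\qquad r_0=2\ell,\qquad N_0=6\Big(C_\eps+\log\frac{M(0,L\ell)}{M(0,\ell)}\Big).$$
This triple is admissible. Indeed, for $x\in E$ apply the lower bound in \eqref{eq:freq} with $s=2b\ell$ and $t=4b\ell$, and note that $\log2-\eps>1/6$ and
$$B(0,\ell)\subset B(x,s)\subset B(x,t)\subset B(0,L\ell).$$
The density of the triple is at least $2^{-d}\eta$, so
\begin{equation}\label{eq:Phi0}
\Phi_0\le N_0\Big(D+d+\log_2\frac1\eta\Big).
\end{equation}

Repeating the step, we obtain admissible triples $(F_k,r_k,N_k)$ and points $x_k\in F_k$. Since $\Phi$ stays positive and drops by at least $N_k\ge1$ each time, the process stops at some index $k_*$. For this index \eqref{eq:stop} holds, and
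$$\sum_{k<k_*}N_k\le\Phi_0.$$
For $k<k_*$ both $x_k$ and $x_{k+1}$ belong to $F_k$, so by \eqref{eq:growth}
$$M(x_k,r_k)\le M(x_{k+1},2r_k)\le e^{C_1N_k}M(x_{k+1},r_{k+1}).$$
Multiplying these inequalities, we arrive at
$$M(0,\ell)\le M(x_0,r_0)\le e^{C_1\Phi_0}M(x_{k_*},r_{k_*})\le\sigma^{-1}e^{C_1\Phi_0}\sup_E|u|.$$
Together with \eqref{eq:Phi0}, this is \eqref{eq:local}. \qed

\end{document}
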